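# A short proof of uniqueness for the Finslerian Palatini connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javaloyes, Sánchez and Villaseñor proved that a proper indefinite pseudo-Finsler metric $L$, in dimension $n\ge3$, admits at most one analytic proper symmetric solution of the Palatini affine equation. We give a short, elementary proof. Replacing $L$ by $H=|\det g|^{-2/(n+2)}L$ removes the Cartan tensor from the equation. Near the light cone, the difference of two solutions is then determined by one function $f$ satisfying $H\,\Box f=(n-2)f$, and a single computation shows that $f$ vanishes to infinite order there. We also show that the theorem is false for merely smooth data.

## 1. The theorem

### Setting

Let $M$ be a manifold of dimension $n\ge2$, and let $A\subset TM\setminus0$ be open and conic, with nonempty fibres $A_p$. We use natural coordinates $(x,y)$ and the summation convention, and write $u_{\cdot i}=\partial u/\partial y^i$. Homogeneity means positive homogeneity in $y$. Closures and boundaries are taken away from the zero section.

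A *pseudo-Finsler metric* is a smooth, nowhere zero, 2-homogeneous function $L$ on $A$ such that $g_{ij}=\frac12L_{\cdot i\cdot j}$ is nondegenerate. Its mean Cartan tensor is $C_i=\frac12(\log|\det g|)_{\cdot i}$. The metric is *proper* if each $A_p$ is connected, $L>0$ on $A$, and $L$ extends smoothly to $\overline A$ with $L=0$ and $g$ nondegenerate on $\partial A$.

A *connection* $N$ is a nonlinear connection with 1-homogeneous coefficients $N^j_i(x,y)$. It is *symmetric* if $N^j_{i\cdot k}=N^j_{k\cdot i}$, and *proper* if it extends smoothly to $\overline A$. We write $N^L$ for the canonical connection of $L$, which is symmetric, and $\mathrm{Lan}_i$ for the mean Landsberg tensor.

With $J=N-N^L$, the *affine equation* of [1] is

$$E_i\,y^j-E_ay^a\,\delta^j_i=(J^j_{i\cdot a}-J^j_{a\cdot i})\,y^a,\tag{1}$$

where

$$E_i=2\,\mathrm{Lan}_i+\Big(\frac{n+2}{2}\,\frac{L_{\cdot a}}{L}-2C_a\Big)J^a_i-J^a_{i\cdot a}-J^a_{a\cdot i}.$$

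A tensor is *fibrewise analytic* if its restriction to each $\overline{A_p}$ is real analytic, including at boundary points.

**Theorem 1.** *Let $n\ge3$ and let $L$ be a proper pseudo-Finsler metric of indefinite signature. Two proper symmetric solutions of (1) whose difference is fibrewise analytic are equal.*

In particular, there is at most one analytic proper symmetric solution. There is also at most one proper symmetric solution with $N-N^L$ fibrewise analytic. These statements are Theorem B and Theorem 5.8 of [1], its main uniqueness result. The hypothesis $n\ge3$ is explicit in the latter, and it is necessary (§3).

We deduce Theorem 1 from the following local statement, which also gives the extension in [1, Remark 5.12].

**Theorem 2.** *Let $n\ge3$, let $N,\widetilde N$ be symmetric solutions of (1), and let $v\ne0$ be a boundary point of $A_p$. Suppose that the restrictions of $L$ and $N-\widetilde N$ to $A_p$ extend smoothly to a neighbourhood of $v$, with $L(v)=0$ and $g_v$ nondegenerate. Then $N-\widetilde N$ and all its $y$-derivatives vanish at $v$.*

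### Previous work and what is new

Both theorems are due in substance to Javaloyes, Sánchez and Villaseñor [1]; see also the survey [2, Theorem 6.7]. Theirs is the only proof I know. It rewrites the equation as a coupled system for a vector field $\mathcal W$, a function $\sigma$, and a one-form $\mathcal K$ built from the Cartan tensor and derivatives of $\mathcal W$ [1, Proposition 4.8, Lemma 4.11]. It then shows that $\mathcal W$ is divisible by every power of $L$ [1, Lemma 5.4]. The induction step has five stages, which treat $\mathcal K,\sigma,\mathcal K,\sigma,\mathcal W$ in turn. More recently, Pfeifer and Villaseñor [3] used analyticity at the light cone to study the other Palatini equation, the scalar metric equation.

The new idea here is to absorb the Cartan tensor into the metric. This decouples the system exactly. The one-form $\mathcal K$ never appears, and the five stages become one computation on one function. The proof occupies §2 and uses no result of [1]. The same idea yields a counterexample to smooth uniqueness (§3), which I have not found in the literature.

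I retain from [1] the strategy of dividing repeatedly by a defining function of the light cone. The constants $c_k$ below also occur there. When $C_i=0$, equations (6) and (7) reduce to equations of [1]. Rescaling a metric by a 0-homogeneous factor is a standard operation; see [4, 5].

For completeness, §4 gives short proofs of the other headline results of [1], Theorems A, C and D. The appendix derives the field equations from the action. Neither is needed for Theorems 1 and 2.

## 2. Proof

We work in the vector space $T_pM$ with fixed linear coordinates. The symbol $d$ denotes the differential in $y$, and $\operatorname{div}X=X^a_{\cdot a}$ is the ordinary divergence.

### Step 1. Absorb the Cartan tensor

Put

$$H=\lambda L,\quad \lambda=|\det g|^{-2/(n+2)},\qquad\text{so that}\qquad \frac{n+2}{2}\,\frac{H_{\cdot a}}{H}=\frac{n+2}{2}\,\frac{L_{\cdot a}}{L}-2C_a.\tag{2}$$

The function $H$ is 2-homogeneous.

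Suppose $N$ is symmetric. Then the right side of (1) vanishes. Taking the trace gives $E_ay^a=0$, so (1) is equivalent to $E=0$. Symmetry and Euler's identity also give $J^j_i=Z^j_{\cdot i}$, where $Z^j=\frac12J^j_ay^a$ is 2-homogeneous. So for symmetric connections (1) reads

$$H_{\cdot a}Z^a_{\cdot i}=\frac{4H}{n+2}\big((\operatorname{div}Z)_{\cdot i}-\mathrm{Lan}_i\big).\tag{3}$$

For the two solutions in Theorem 2, set $W=Z-\widetilde Z$ and $f=\operatorname{div}W/(n+2)$. Then $f$ is 1-homogeneous, and

$$H_{\cdot a}W^a_{\cdot i}=4Hf_{\cdot i}.\tag{4}$$

The matrix $h_{ij}=\frac12H_{\cdot i\cdot j}$ is invertible at $v$. Indeed, at $v$ we have $L=0$ and $dL=2g(v,\cdot)$, so

$$h=\lambda g+\tfrac12(d\lambda\otimes dL+dL\otimes d\lambda),\qquad h(v,\cdot)=\tfrac12dH=\lambda\,g(v,\cdot)\neq0.$$

Suppose $h(w,\cdot)=0$. The second formula gives $dL(w)=0$, and the first then gives $\lambda w+d\lambda(w)\,v=0$. Thus $w$ is a multiple of $v$. Since $h(v,\cdot)\ne0$, we get $w=0$.

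### Step 2. Reduce to one scalar equation

Choose a ball $U$ about $v$ to which $H$ and $W$ extend smoothly and on which $h$ is invertible. The identities below are on $A_p\cap U$. Define

$$(\nabla u)^i=h^{ia}u_{\cdot a},\qquad \Box u=\operatorname{div}\nabla u.$$

These operators have smooth coefficients on all of $U$. If $u$ is homogeneous of degree $q$, Euler's identity gives

$$\nabla H=2y,\qquad dH(\nabla u)=2q\,u,\qquad \operatorname{div}(u\,y)=(n+q)\,u.\tag{5}$$

Contracting (4) with $y^i$ gives $H_{\cdot a}W^a=2Hf$. Differentiating this and subtracting (4) gives $2h_{ia}W^a=2fH_{\cdot i}-2Hf_{\cdot i}$, that is,

$$W=2f\,y-H\,\nabla f.\tag{6}$$

By (5), the divergence of (6) is $(n+2)f=2(n+1)f-2f-H\,\Box f$. Hence

$$H\,\Box f=(n-2)f.\tag{7}$$

### Step 3. Divide by $H$

We claim that for every integer $k\ge0$ we can write $f=H^ku$, where $u$ extends smoothly to $U$. This is clear for $k=0$. Assume it for $k$. Then $u$ has degree $1-2k$ and $H^{k-1}u$ has degree $-1$, so (5) gives

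$$\Box f=\operatorname{div}\big(2kH^{k-1}u\,y+H^k\nabla u\big)=2k\big[(n-1)+(1-2k)\big]H^{k-1}u+H^k\,\Box u.$$

Substituting in (7), we get

$$c_k\,u=H\,\Box u,\qquad c_k=n-2-2k(n-2k)=(2k-1)(2k+1-n)-1.$$

If $c_k$ were zero, the integers $2k-1$ and $2k+1-n$ would have product 1. They would then be equal, forcing $n=2$. So $c_k\neq0$ and $f=H^{k+1}\,\Box u/c_k$, which proves the claim.

Since $H(v)=0$, the function $f$ vanishes to infinite order at $v$. By (6), so do $W$ and $N^j_i-\widetilde N^j_i=W^j_{\cdot i}$. This proves Theorem 2. ∎

### Proof of Theorem 1

Fix $p$. Suppose first that $A_p=T_pM\setminus0$. Then $L/|y|^2$ attains a minimum $c>0$. At a minimum point, the nonnegative function $L-c|y|^2$ vanishes, so $g\ge c\,\mathrm{Id}$ there. This contradicts indefiniteness.

Since $T_pM\setminus0$ is connected, $A_p$ therefore has a boundary point $v\ne0$. By Theorem 2, the Taylor series of $N-\widetilde N$ in $y$ at $v$ is zero. By analyticity, $N-\widetilde N$ vanishes on a nonempty open subset of the connected set $A_p$, hence on all of it. ∎

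## 3. Sharpness

**Dimension two.** Take $L=y^1y^2$ on the positive quadrant, independent of $x$. Then $\mathrm{Lan}_i=0$ and $H$ is a constant multiple of $L$. Both $Z=0$ and $Z=((y^1)^2,0)$ solve (3). So Theorem 1 fails for $n=2$.

**Analyticity.** For proper metrics of Lorentzian signature $(+,-,\dots,-)$ with $C_i=0$, uniqueness holds without analyticity [1, Corollary 5.15]. This does not extend to general metrics.

**Proposition 3.** *For every $n\ge3$ there is a smooth proper metric of Lorentzian signature on $\mathbb R^n$ whose proper symmetric solutions of (1) form an infinite-dimensional space.*

*Proof.* We arrange that $H$ depends on only one variable in some open cone. Write $y=(t,z)\in\mathbb R\times\mathbb R^{n-1}$ and $r=|z|/t$. On $\{t>|z|\}$ let $L=F^2$, where $F=t\,\phi(r)$ and $\phi>0$. This is independent of $x$, so $N^L=0$ and $\mathrm{Lan}_i=0$. The choice $\phi_0=\sqrt{1-r^2}$ gives the Minkowski metric.

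We have $g=dF\otimes dF+F\operatorname{Hess}F$. At $y=(1,z)$, use the basis consisting of $y$ and the vectors $e_k-(F_{\cdot k}/F)y$ for $2\le k\le n$. It has determinant 1, and in it $g=\operatorname{diag}(\phi^2,\ \phi\operatorname{Hess}_zF)$. For $r>0$, the eigenvalues of $\operatorname{Hess}_zF$ are $\phi''$, once, and $\phi'/r$, $n-2$ times. So wherever $\phi'<0$ and $\phi''<0$, the tensor $g$ is Lorentzian and

$$H=t^2\,Q[\phi]^{-2/(n+2)},\qquad Q[\phi]=\frac{(-\phi'')(-\phi'/r)^{n-2}}{\phi}.$$

Near $r=\frac12$, solve the ordinary differential equation $Q[\phi_1]\equiv Q[\phi_0](\frac12)$, giving $\phi_1$ the same value and first derivative as $\phi_0$ at $\frac12$. The second derivatives then agree there too, so $\phi_1-\phi_0=O(|r-\frac12|^3)$. Let $\chi$ be a smooth compactly supported function equal to 1 near 0, and put

$$\phi=\phi_0+\chi\big((r-\tfrac12)/\varepsilon\big)\,(\phi_1-\phi_0).$$

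Then $\phi-\phi_0$ is supported near $\frac12$ and is $O(\varepsilon)$ in $C^2$. For small $\varepsilon$, the metric $L$ is therefore smooth, proper and Lorentzian. Moreover, $H$ is a constant multiple of $t^2$ on an open cone $V=\{|r-\frac12|<\eta\}$ for some small $\eta>0$.

Let $\psi(y)$ be any smooth 3-homogeneous function supported in $V$, and set

$$Z=(0,\ \psi_{\cdot3},\ -\psi_{\cdot2},\ 0,\dots,0).$$

Then $\operatorname{div}Z=0$. Also $H_{\cdot a}Z^a_{\cdot i}=0$, because on $V$ the function $H$ depends only on $t$, and $Z$ has no $t$-component. So $Z$ solves (3). It is proper because it vanishes near the light cone. Finally, the linear map $\psi\mapsto Z$ is injective, since $\psi$ has compact support in each slice $t=\text{const}$. ∎

## 4. The companion theorems of [1]

Below, $\alpha$ is a 0-homogeneous anisotropic one-form, and $\alpha\otimes y$ has components $\alpha_iy^j$.

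**Theorem A.** *The solutions of (1) are exactly the connections $N_0+\alpha\otimes y$, where $N_0$ is a symmetric solution and $\alpha$ is arbitrary. This decomposition is unique.*

*Proof.* Put $e=E_ay^a$. By Euler's identity, (1) is equivalent to

$$2J^j_i=(J^j_ay^a-e\,y^j)_{\cdot i}+(E_i+e_{\cdot i})\,y^j.\tag{8}$$

Add $\alpha\otimes y$ to $J$, and put $s=\alpha_ay^a$. Then $E_i$ changes by $(n+2)\alpha_i-n\alpha_i-s_{\cdot i}$, so $e$ changes by $s$. The first bracket in (8) is therefore unchanged, and the second changes by $2\alpha_i$. So (8) is invariant.

By (8), subtracting $\alpha\otimes y$ with $\alpha_i=\frac12(E_i+e_{\cdot i})$ makes any solution symmetric. No other $\alpha$ does, since $E=0$ for symmetric solutions. ∎

Geodesics of $N$ solve $\ddot x^j+N^j_a(x,\dot x)\dot x^a=0$, and pregeodesics are their positive reparametrizations. We use three standard facts:

- $\mathrm{Lan}_ay^a=0$.
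- $L$ is constant along geodesics of $N^L$.
- $N$ and $\widetilde N$ have the same pregeodesics if and only if $(N^j_a-\widetilde N^j_a)y^a$ is proportional to $y^j$ [6, Lemma 12.1.1].

**Theorem D.**

1. *$N^L$ is a solution if and only if $\mathrm{Lan}_i=0$.*
2. *Two solutions have the same pregeodesics if and only if they have the same $N_0$. A solution has the pregeodesics of $N^L$ if and only if $N_0=N^L$. It then has the same geodesics if and only if $\alpha_ay^a=0$.*
3. *If $L$ and the solution $N$ are proper, then $L(\dot\gamma)$ has constant sign along each $N$-geodesic $\gamma$. The lightlike ones are reparametrized $N^L$-geodesics. The parametrizations agree if $N$ is symmetric and $n\ge3$.*

*Proof.* For part 1, put $Z=0$ in (3).

For part 2, let $Z$ be the vector field corresponding to $N_0$, so that $J^j_ay^a=2Z^j+\alpha_ay^a\,y^j$. Contracting (3) with $y^i$ gives the linear equation $(n+2)\,dH(Z)=2H\operatorname{div}Z$. For a 2-homogeneous field $\rho\,y$ this reads $(n+2)\rho=(n+1)\rho$, so $\rho=0$. Hence $Z$, or a difference $Z-\widetilde Z$, is proportional to $y$ only if it is zero. Part 2 follows.

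For part 3, the trace of (1) shows that $e$ is smooth on $\overline A$. Then so is $E$, by (1), and so are $\alpha$ and $Z$. Near a point of $\partial A$, apply the computation of Step 2 to (3), with $f=\operatorname{div}Z/(n+2)$. It gives

$$Z=2f\,y-HX,\qquad (n-2)f=H\operatorname{div}X,\qquad X^i=h^{ia}\Big(f_{\cdot a}-\frac{2\,\mathrm{Lan}_a}{n+2}\Big).$$

So on $\partial A$ the field $Z$ is proportional to $y$, and it is zero if $n\ge3$. Along $\partial A$, the geodesic vector field of $N$ is therefore that of $N^L$ plus a multiple of $y^a\partial_{y^a}$. Both summands are tangent to $\partial A$, and the second vanishes if $N$ is symmetric and $n\ge3$. Uniqueness for ordinary differential equations gives part 3. ∎

The Ricci scalar of $N$ is $\mathrm{Ric}=y^b(\delta_aN^a_b-\delta_bN^a_a)$, where $\delta_i=\partial_{x^i}-N^a_i\partial_{y^a}$. The *metric equation* is

$$L\,g^{ab}\,\mathrm{Ric}_{\cdot a\cdot b}=(n+2)\,\mathrm{Ric}.\tag{9}$$

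**Theorem C.** *Let $n\ge3$, let $L$ be proper and Lorentzian, and let $N$ be any proper connection. Then (9) implies $\mathrm{Ric}=0$.*

*Proof.* This is the maximum principle argument of [1], in a pointwise form. By (9), the 0-homogeneous function $u=\mathrm{Ric}/L$ is smooth on $\overline{A_p}$. Substituting $\mathrm{Ric}=Lu$ in (9) gives

$$L\,g^{ab}u_{\cdot a\cdot b}=(2-n)\,u.$$

In particular, $u=0$ on $\partial A_p$. If $u\not\equiv0$, then after a change of sign $u$ has a positive maximum at some $y\in A_p$. There $\operatorname{Hess}u$ is negative semidefinite and annihilates $y$, while $g$ is negative definite on $y^\perp$. So the left side is nonnegative and the right side is negative, a contradiction. ∎

## Appendix. The field equations

Assume $L>0$, and put $m=(n+2)/2$. The action of [1] is the integral over the space of rays in $A$ induced by the scale-invariant form $\mathrm{Ric}\;w\,dx\,dy$, where

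$$w=|\det g|\,L^{-m}=H^{-m}.$$

This explains why $H$ is the natural variable. It suffices to take variations compactly supported in a chart of the ray space. Integration by parts is valid there, since $\iota_y\,d\omega=-d\,\iota_y\omega$ for a scale-invariant form $\omega$ on $A$.

Varying $N$ in the direction $K$ changes $\mathrm{Ric}$, to first order, by

$$y^b\big(\delta_aK^a_b-\delta_bK^a_a-K^c_aN^a_{b\cdot c}+K^c_bN^a_{a\cdot c}\big).$$

The divergence of $\delta_i$ with respect to $w\,dx\,dy$ is $\delta_i\log w-N^a_{i\cdot a}$, and $\delta_ay^b=-N^b_a$. After integration by parts, the coefficient of $wK^i_j$ is

$$(N^j_{i\cdot a}-N^j_{a\cdot i})y^a-\widehat E_iy^j+\widehat E_ay^a\delta^j_i,\qquad \widehat E_i=\delta_i\log w-N^a_{i\cdot a}-N^a_{a\cdot i}.$$

For $N=N^L$ we have $\delta_iL=0$, so $\widehat E_i=g^{ab}\delta_ig_{ab}-2N^a_{i\cdot a}$. This is $2\,\mathrm{Lan}_i$ by definition. Adding $J$ and using (2) gives $\widehat E=E$, and hence (1).

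Varying $L$ in the direction $L'$ changes $w$ by $w\,(\frac12g^{ab}L'_{\cdot a\cdot b}-mL'/L)$. Since $(|\det g|\,g^{ab})_{\cdot a}=0$, two integrations by parts give

$$g^{ab}(L^{-m}\mathrm{Ric})_{\cdot a\cdot b}=2m\,L^{-m-1}\mathrm{Ric}.$$

On the left, the terms in which $L^{-m}$ is differentiated twice and once are $8mL^{-m-1}\mathrm{Ric}$ and $-8mL^{-m-1}\mathrm{Ric}$. They cancel, leaving (9).
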